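\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\Com}{\mathit{Com}}
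\newcommand{\sSet}{\mathit{sSet}}
\newcommand{\sMod}{\mathit{sMod}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fam}{Fam}
\DeclareMathOperator{\hocolim}{hocolim}

\begin{document}

\title{Classifying equivariant commutativity beyond $N_\infty$-operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we classify the $G$-operads whose $n$th space is universal for an arbitrary family of subgroups of $G\times\Sigma_n$ containing $G\times 1$, and we determine which maps between them induce Quillen equivalences on algebras. For every finite group $G$, algebras in simplicial $kG$-modules detect exactly the $p$-subgroups in the families, for the primes $p$ not invertible in $k$. For a $p$-group $G$, algebras in $G$-spaces detect exactly the nilpotent subgroups. Over a field of characteristic $p$, this leaves two notions of commutativity if $p$ does not divide $|G|$, and a continuum if it does. The main tool is a rigidity theorem for an arbitrary finite group $\Pi$: an inclusion of families induces a mod $p$ homology equivalence $E\sF/\Pi\to E\sF'/\Pi$ if and only if the families contain the same $p$-subgroups.
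\end{abstract}

\maketitle

\section{Introduction}

The norm maps used by Hill, Hopkins, and Ravenel \cite{HHR16} made it clear that an equivariant multiplication can be commutative in more than one sense. Blumberg and Hill \cite{BH15} organized the possibilities by means of $N_\infty$-operads. The $n$th space of such an operad is universal for a family $\sF_n$ of subgroups of $G\times\Sigma_n$, which contains $G\times 1$ and consists of \emph{graph subgroups}, that is, subgroups meeting $\Sigma_n$ trivially. The classification they conjectured was proven by Guti\'errez and White \cite{GW18}, by Rubin \cite{Rub21a}, and by Bonventre and Pereira \cite{BP21}, and is now usually phrased in terms of transfer systems \cite{BBR21, Rub21b}.

The restriction to graph subgroups excludes strict commutativity, as well as every structure in which some operations are strictly symmetric. Guti\'errez and White removed this restriction and introduced $E_\infty^\sF$-operads for arbitrary sequences of families $\sF=(\sF_n)$. Two questions arise. The first, raised in \cite[Remark 4.12]{GW18}, is which sequences are realized by operads. The second is the rectification problem: which maps of such operads induce Quillen equivalences on algebras? In the positive model structure on $G$-spectra, even strict commutativity adds nothing to the norms \cite[Theorem 6.3]{GW18}, \cite{LLP25}, and in unstable global homotopy theory only graph subgroups matter \cite[Theorem II]{Bar23b}. In spaces and in simplicial modules the situation is different, since topological abelian groups are more special than infinite loop spaces, and simplicial commutative rings are more special than $E_\infty$-algebras. For this reason rectification in $G$-spaces is set aside in \cite[Section 6]{GW18}.

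In this paper, we address both questions for a finite group $G$, assuming that each $\sF_n$ contains $G\times 1$. The realizable sequences correspond to transfer systems defined on all finite groups mapping to $G$ (Theorem \ref{thm:exist}). Our main results concern a map $f$ from an $E_\infty^{\sF}$-operad to an $E_\infty^{\sF'}$-operad. For any $G$ and any commutative ring $k$, we prove that \emph{$f$ induces a Quillen equivalence on algebras in simplicial $kG$-modules if and only if $\sF$ and $\sF'$ contain the same $p$-subgroups for each prime $p$ not invertible in $k$} (Theorem \ref{thm:modules}). When $G$ is a $p$-group, we prove that \emph{$f$ induces a Quillen equivalence on algebras in $G$-spaces if and only if $\sF$ and $\sF'$ contain the same nilpotent subgroups} (Theorem \ref{thm:spaces}). The latter also holds for nilpotent $G$ when all norms are present. For algebras in $G$-spaces over a general finite group we obtain only necessary conditions.

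These theorems classify the operads up to rectification. For the trivial group, the notions of commutativity between $E_\infty$-spaces and commutative monoids are indexed by sets of primes. Over a field of characteristic $p$ there are exactly two classes when $p\nmid |G|$. When $p$ divides $|G|$ there are $2^{\aleph_0}$, although there are only finitely many homotopy types of $N_\infty$-operads. The new classes come from operations that behave like powers of a norm which need not itself exist.

General criteria reduce rectification to a comparison of free algebras \cite{Rez02, PS18}. The difficulty is to decide when that comparison is an equivalence, because the free algebras are orbit spaces, in which the contributions of different isotropy groups can cancel. We prove that total cancellation is impossible. For families $\sF\subset\sF'$ in any finite group $\Pi$, the map $E\sF/\Pi\to E\sF'/\Pi$ is a mod $p$ homology equivalence only if the two families have the same $p$-subgroups. Theorem \ref{thm:rigid} is an equivariant form of this statement. If $\sF$ is trivial and $\sF'$ consists of all subgroups, it says that a group of order divisible by $p$ is not mod $p$ acyclic, which goes back to Swan \cite{Swa60}. To our knowledge the general case is new. The strategy of testing against all $p$-groups is that of Mislin's theorem on cohomology isomorphisms \cite{Mis90}, and rests on Lannes' $T$-functor \cite{Lan92}. We combine it with methods from the theory of homology decompositions \cite{Dwy97, Gro02}.

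After collecting preliminaries in Section \ref{sec:prelim}, we characterize realizable sequences in Section \ref{sec:exist}. In Section \ref{sec:rigid} we prove the rigidity theorem, and in Section \ref{sec:nil} we prove the contractibility theorem that singles out nilpotent subgroups. In Section \ref{sec:rect} we deduce the rectification theorems. In Section \ref{sec:classes} we describe and count the resulting classes, and characterize strictification. In Appendix \ref{appendix}, we establish the consequence of Lannes' theory that we need.

\section{Preliminaries}\label{sec:prelim}

In this section we record some standard facts about orbit spaces and algebras over operads. Groups are finite unless stated otherwise, and spaces are simplicial sets. Throughout the section, $N$ is a normal subgroup of a group $\Pi$, and $H=\Pi/N$.

\subsection{Spaces}

We write $B\sE$ for the nerve of a category and $|\sC|$ for the nerve of a poset. A map or functor is a \emph{mod $p$ equivalence} if it induces an isomorphism on $H_*(-;\Fp)$. The category $\sSet^\Pi$ has a model structure whose fibrations and weak equivalences, called \emph{$\Pi$-equivalences}, are tested on the fixed points of all subgroups \cite{Ste16}. Every object is cofibrant, so induction and passage to $N$-orbits preserve equivalences.

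A \emph{family} is a possibly empty set of subgroups closed under conjugation and passage to subgroups. Its \emph{universal space} $E\sF$ has contractible $\Gamma$-fixed points for $\Gamma\in\sF$, and no $\Gamma$-fixed points otherwise. For $\sF\subset\sF'$ there is a unique map $E\sF\to E\sF'$ in the homotopy category, so we may choose models freely. For a $\Pi$-set $S$, the space $ES$ with $q$-simplices $S^{q+1}$ is universal for the family of subgroups having a fixed point in $S$.

We call $\Gamma\le\Pi$ a \emph{supplement} if $\Gamma N=\Pi$. For a set $\sC$ of subgroups closed under conjugation, $\sO_\sC$ denotes the category of orbits $\Pi/\Gamma$ with $\Gamma\in\sC$.

\begin{lemma}\label{lem:orbit}\leavevmode
\begin{itemize}
\item[(i)] If a $\Pi$-map $X\to Y$ is a weak equivalence on the fixed points of every supplement, then $(X/N)^H\to (Y/N)^H$ is a weak equivalence.
\item[(ii)] If $\sC$ is the set of supplements in a family $\sF$, then $(E\sF/N)^H\simeq B\sO_\sC$, compatibly with inclusions of families.
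\end{itemize}
\end{lemma}

\begin{proof}
Let $X^s\subset X$ consist of the simplices whose stabilizers are supplements. Then $(X/N)^H=X^s/N=X^s/\Pi$. In (i), the map $X^s\to Y^s$ is a weak equivalence on the fixed points of every isotropy group of either space. It is therefore a $\Pi$-equivalence, by the equivariant Whitehead theorem. For (ii), model $E\sF$ by the nerve of the category of pointed orbits $(\Pi/\Gamma,x)$ with $\Gamma\in\sF$. The stabilizer of a simplex is that of its first vertex, so $(E\sF)^s/\Pi=B\sO_\sC$.
\end{proof}

\subsection{Modules}

Let $k$ be a commutative ring, and let $\pi(k)$ be the set of primes that are not invertible in $k$. The category $\sMod_k^\Pi$ of simplicial $k\Pi$-modules has the model structure transferred from $\sSet^\Pi$, in which all objects are fibrant. We call a $\Pi$-map $X\to Y$ a \emph{$k\Pi$-equivalence} if $k[X]\to k[Y]$ is a weak equivalence. Since $k[X]$ and $k[Y]$ are cofibrant, this means that the map of chain complexes is an equivariant chain homotopy equivalence. Every $\Pi$-equivalence is a $k\Pi$-equivalence.

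\begin{lemma}\label{lem:brauer}
If $X\to Y$ is a $k\Pi$-equivalence, $p\in\pi(k)$, and $P\le\Pi$ is a $p$-subgroup, then $X^P\to Y^P$ is a mod $p$ equivalence.
\end{lemma}

\begin{proof}
The Brauer quotient $M\mapsto M^P/(pM^P+\sum_{R<P}\mathrm{tr}_R^P M^R)$ is an additive functor, and it sends $k[X]$ to $(k/p)[X^P]$. Now use that $k/p$ is a nonzero $\Fp$-vector space.
\end{proof}

\begin{lemma}\label{lem:sylow}
Let $\sG$ be a nonempty family containing all $p$-subgroups of $\Pi$ for every $p\in\pi(k)$. Then $E\sG/N\to\ast$ is a $kH$-equivalence.
\end{lemma}

\begin{proof}
Take $E\sG=ES$ with $S=\coprod_{\Gamma\in\sG}\Pi/\Gamma$. The greatest common divisor of the indices $[\Pi:\Gamma]$ is invertible in $k$, so some $s\in k[S]^\Pi$ has augmentation $1$. Then $x\mapsto s\otimes x$ is an equivariant contraction of the augmented chain complex of $ES$, and it descends to $N$-coinvariants.
\end{proof}

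\begin{lemma}\label{lem:transitivity}
Let $X$ and $E$ be $\Pi$-spaces. Suppose that, for each isotropy group $\Gamma$ of $X$, the map $E/(\Gamma\cap N)\to\ast$ is a $\bar\Gamma$-equivalence, where $\bar\Gamma=\Gamma/(\Gamma\cap N)$. Then $(X\times E)/N\to X/N$ is an $H$-equivalence. The same holds with $k\bar\Gamma$-equivalences and $kH$-equivalences.
\end{lemma}

\begin{proof}
The map is the diagonal of the maps $(X_q\times E)/N\to X_q/N$, so we may assume $X=\Pi/\Gamma$. It is then induced from $E/(\Gamma\cap N)\to\ast$ along $\bar\Gamma\le H$.
\end{proof}

\subsection{Operads}

A \emph{$G$-operad} is an operad $\sP$ in $\sSet^G$. For a finite set $T$, we write $\sP(T)$ for the $(G\times\Sigma_T)$-space of operations with inputs $T$. We consider $\sP$-algebras in $\sSet^G$, and in $\sMod_k^G$ with the degreewise tensor product. The free algebras on a $G$-space $X$ are, respectively,
\[
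\bP(X)=\coprod_{n\ge 0}\sP(n)\times_{\Sigma_n}X^n \qquad\text{and}\qquad k[\bP(X)].
\]
Both categories of algebras have combinatorial simplicial model structures transferred from $\sSet^G$, by the path object argument \cite[Theorem 2.4]{GW18}. Here $\mathrm{Ex}^\infty$ is a fibrant replacement in the first case, the identity is one in the second, and $A^{\Delta^1}$ is a path object for fibrant $A$.

\begin{proposition}\label{prop:free}
A map $f\colon\sP\to\sP'$ of $G$-operads induces a Quillen equivalence on algebras in $\sSet^G$ (resp.\ $\sMod^G_k$) if and only if $\bP(S)\to\bP'(S)$ is a $G$-equivalence (resp.\ $kG$-equivalence) for every $G$-set $S$.
\end{proposition}

\begin{proof}
Restriction along $f$ preserves fibrations and weak equivalences, and the maps in the statement are the unit of the adjunction on certain cofibrant algebras. So the condition is necessary. Conversely, since $\bP(X)$ is the diagonal of $[q]\mapsto\bP(X_q)$, the condition for $G$-sets implies the condition for all $G$-spaces $X$.

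The realization of a simplicial object of algebras is its diagonal, and the diagonal preserves levelwise equivalences. Hence, on underlying $\infty$-categories, the forgetful functors to $G$-spaces are conservative right adjoints that preserve geometric realizations \cite[Section 4.2.4]{Lur09}. A functor commuting with two such functors is an equivalence as soon as it identifies the free objects \cite[Corollary 4.7.3.16]{Lur17}.
\end{proof}

\section{Existence of $E_\infty^\sF$-operads}\label{sec:exist}

In this section we determine which sequences of families are realized by operads.

\begin{definition}
Let $\sF=(\sF_n)_{n\ge0}$, where $\sF_n$ is a family of subgroups of $G\times\Sigma_n$ containing $G\times1$. An \emph{$E_\infty^\sF$-operad} is a $G$-operad $\sP$ such that each $\sP(n)$ is a universal space for $\sF_n$. We call $\sF$ \emph{realizable} if such an operad exists. We call $\sF$ and $\sP$ \emph{complete} if each $\sF_n$ contains all graph subgroups.
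\end{definition}

For realizable $\sF$, this agrees up to equivalence with \cite[Definition 3.4]{GW18}. Indeed, a cofibrant replacement of $\Com$ in the $\sF$-model structure maps to any fibrant operad realizing $\sF$, and so has no fixed points for subgroups outside $\sF$.

A \emph{group over $G$} is a finite group $\Gamma$ with a homomorphism $\phi\colon\Gamma\to G$. A \emph{morphism} $\beta\colon(\Gamma',\phi')\to(\Gamma,\phi)$ is a homomorphism such that $\phi\beta$ is conjugate to $\phi'$. Subgroups of $G$, of $G\times\Sigma_n$, and of groups over $G$ are groups over $G$ in the evident way.

\begin{definition}\label{def:transfer}
A \emph{generalized transfer system} specifies, for each group $\Gamma$ over $G$, a set of subgroups $L\preceq\Gamma$, subject to the following conditions.
\begin{itemize}
\item[(T1)] We have $\Gamma\preceq\Gamma$, and $L\preceq M\preceq\Gamma$ implies $L\preceq\Gamma$.
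\item[(T2)] For a morphism $\beta\colon\Gamma'\to\Gamma$ and $L\le\Gamma$, if $L\preceq\Gamma$ then $\beta^{-1}L\preceq\Gamma'$. The converse holds if $\beta$ is surjective.
\end{itemize}
A finite $\Gamma$-set $T$ is \emph{admissible} if $\Gamma_t\preceq\Gamma$ for all $t\in T$.
\end{definition}

On subgroups of $G$ this is an ordinary transfer system. The definition is modeled on Barrero's global transfer systems \cite{Bar23a}, with the addition of the map to $G$ and of the converse in (T2).

\begin{theorem}\label{thm:exist}
Generalized transfer systems are in bijection with realizable sequences, by letting $\sF_n$ consist of those $\Gamma\le G\times\Sigma_n$ for which $\{1,\dots,n\}$ is admissible.
\end{theorem}

\begin{proof}
Let $\sP$ be an $E_\infty^\sF$-operad. Call a $\Gamma$-set $T$ \emph{good} if $\sP(T)^\Gamma\ne\emptyset$. Sets with trivial action are good. For a $\Gamma$-map $u\colon T\to S$, the composition map
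\[
\sP(S)\times\prod_{s\in S}\sP(u^{-1}s)\longrightarrow\sP(T)
\]
shows that $T$ is good, provided that $S$ is good and each $u^{-1}s$ is a good $\Gamma_s$-set. Applying this to inclusions and to $T\to T/\Gamma$, we see that $T$ is good if and only if its orbits are. Put $L\preceq\Gamma$ if $\Gamma/L$ is good. The map $\Gamma/L\to\Gamma/M$ gives (T1). Goodness depends only on the conjugacy class of the image of $\Gamma$ in $G\times\Sigma_T$, and passes to subgroups, which gives (T2). The admissible sets are the good sets, so we recover $\sF$.

For the converse we follow Rubin's construction \cite{Rub21a}. Given a generalized transfer system, the $\sF_n$ are families, and they determine the system, by (T2). Let $D$ be the free operad in $G$-sets on the collection $A(n)=\coprod_{\Gamma\in\sF_n}(G\times\Sigma_n)/\Gamma$. An element of $D(n)$ is an isomorphism class of rooted trees with leaves $1,\dots,n$, in which each vertex $v$ has a label in $A(\mathrm{in}(v))$.

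Suppose $\Gamma\le G\times\Sigma_n$ fixes the class of such a tree. Let $\Delta$ be the group of pairs $(g,\alpha)$, with $g\in G$ and $\alpha$ an automorphism of the underlying rooted tree, which preserve the vertex labels and induce an element of $\Gamma$. Then $\Delta\to\Gamma$ is surjective. If $e$ is the output edge of a vertex $v$, then $\Delta_e$ fixes the label of $v$, so $\Delta_{e'}\preceq\Delta_e$ for each input edge $e'$ of $v$. By (T1) the leaves form an admissible $\Delta$-set, and by (T2) we get $\Gamma\in\sF_n$. Thus $D(n)^\Gamma\neq\emptyset$ exactly when $\Gamma\in\sF_n$. The functor $S\mapsto ES$ preserves products, so $ED$ is an $E_\infty^\sF$-operad.
\end{proof}

\begin{example}\label{ex:fractional}
Let $\sA$ be a set of groups over $G$. Put $L\preceq_\sA\Gamma$ if $L=\Gamma$, or if $L$ lies in the kernel of a morphism from $\Gamma$ to a member of $\sA$. Condition (T1) and the first half of (T2) are immediate. The second half holds because a morphism that kills $\beta^{-1}L$ factors through the surjection $\beta$.

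For instance, let $G=C_2=\langle g\rangle$ and let $\sA$ consist of the surjection $C_4\to C_2$. Then $1\preceq_\sA C_4$ but $1\not\preceq_\sA C_2$. An algebra $X$ has an operation $X\to X^G$ of the form $x\mapsto\mu(x,gx,x,gx)$. This plays the role of the square of the norm, although the operad does not encode the norm.
\end{example}

For a generalized transfer system and a prime $q$, define the family
\[
\sH_q=\{H\le G\mid H\times1\preceq H\times C_q\}=\{H\le G\mid H\times C_q\in\sF_q\}.
\]
For a nilpotent group $\Gamma$, we write $\Gamma=\Gamma_p\times\Gamma_{p'}$, where $\Gamma_p$ is the Sylow $p$-subgroup.

\begin{lemma}\label{lem:nil-system}
Let $\Gamma$ be a nilpotent group over $G$, let $N=\ker\phi$, and let $L\le\Gamma$.
\begin{itemize}
\item[(i)] Suppose $\phi(L)\preceq\phi(\Gamma)$. Then $L\preceq\Gamma$ if and only if $\phi(L)\in\sH_q$ for every prime $q$ dividing $[N:N\cap L]$.
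\item[(ii)] Suppose $G$ is a $p$-group. Then $L\preceq\Gamma$ if and only if $L_p\preceq\Gamma_p$ and $\phi(L)\in\sH_q$ for every prime $q\ne p$ dividing $[\Gamma:L]$.
\end{itemize}
\end{lemma}

\begin{proof}
If $L\le M\preceq\Gamma$, the axioms show that $L\preceq\Gamma$ if and only if $L\preceq M$. In (i) we have $LN\preceq\Gamma$ by (T2), so we may assume $\Gamma=LN$. Put $H=\phi(L)$. Since $\Gamma$ is nilpotent, there is a chain $L=L_0\lhd\dots\lhd L_m=\Gamma$ with quotients of prime order, and $[L_1:L_0]$ can be any prime dividing $[\Gamma:L]$. The morphism $L_i\to H\times L_i/L_{i-1}$ is surjective, and the preimage of $H\times1$ is $L_{i-1}$. So $L_{i-1}\preceq L_i$ if and only if $H\in\sH_q$, where $q=[L_i:L_{i-1}]$. This proves (i).

In (ii), the condition $L_p\preceq\Gamma_p$ is necessary by (T2). If it holds, then pulling back along $\Gamma\to\Gamma_p$ gives $L\Gamma_{p'}\preceq\Gamma$, and we apply (i) to $L\le L\Gamma_{p'}$.
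\end{proof}

\section{Rigidity of orbit spaces}\label{sec:rigid}

In this section we prove the result on which the necessity of our rectification criteria depends. Homology and chains have coefficients in $\Fp$.

\begin{theorem}\label{thm:rigid}
Let $N$ be a normal subgroup of a finite group $\Pi$ such that $H=\Pi/N$ is a $p$-group, and let $\sF\subset\sF'$ be families of subgroups of $\Pi$. Then
\[
(E\sF/N)^H\longrightarrow(E\sF'/N)^H
\]
is a mod $p$ equivalence if and only if $\sF$ and $\sF'$ contain the same $p$-subgroups $P$ with $PN=\Pi$.
\end{theorem}

\begin{remark}
For $N=\Pi$ this is the statement in the introduction. In particular, $E\sF/\Pi$ is mod $p$ acyclic only if $\sF$ contains a Sylow $p$-subgroup. It is essential that $\sF$ be closed under subgroups, since deleting non-radical subgroups from an orbit category of $p$-subgroups need not change its homotopy type; see \cite{Gro02}.
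\end{remark}

We need some notation for the proof. Let $\sC\subset\sC'$ be the sets of $p$-subgroups in $\sF$ and $\sF'$ that are supplements. They have the following property:
\begin{equation}\label{eq:convex}
\text{if $P\le R\le P'$ with $P,P'\in\sC'$, then $R\in\sC'$, and $R\in\sC$ if $P'\in\sC$.}
\end{equation}
For $P\in\sC'$, the group $W_P=N_\Pi(P)/P$ acts by conjugation on the pointed space
\[
\Lambda_P=|\sC'_{\ge P}|\,\big/\,\big(|\sC'_{>P}|\cup|\sC_{\ge P}|\big),
\]
where $X/\emptyset=X_+$. Apart from the basepoint, the cells of $\Lambda_P$ are the chains $P=P_0<\dots<P_m$ in $\sC'$ with $P_m\notin\sC$. For a $p$-subgroup $Q\le W_P$, let
\[
\lambda(P,Q)=\widetilde H_*^{\,C_{W_P}(Q)}\big(\Lambda_P^{Q}\big)
\]
be the reduced Borel homology of the $Q$-fixed points. Recall that $Q$ is \emph{$p$-centric} in $W_P$ if its center $Z(Q)$ is a Sylow $p$-subgroup of $C_{W_P}(Q)$. We will use twice the following consequence of the fixed point theorem for $p$-groups:
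\begin{equation}\label{eq:fixed}
\text{if $P'>P$ is a $p$-group normalized by $Q$, then $N_{P'}(P)/P\,\cap\, C_{W_P}(Q)\neq 1$.}
\end{equation}

\begin{proposition}\label{prop:noncentric}
Suppose $Q$ is not $p$-centric in $W_P$, and $\lambda(P,Q')=0$ for all $p$-subgroups $Q'>Q$ of $W_P$. Then $\lambda(P,Q)=0$.
\end{proposition}

We first deduce the theorem, and then prove the proposition.

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Let $\sG$ be the family of $p$-subgroups of $\Pi$. By Lemmas \ref{lem:brauer}, \ref{lem:sylow}, and \ref{lem:transitivity} with $k=\Fp$, replacing $E\sF$ by $E\sF\times E\sG$ does not change the homology of $(E\sF/N)^H$, and similarly for $\sF'$. By Lemma \ref{lem:orbit}(ii), the map in the theorem is therefore a mod $p$ equivalence if and only if $\sO_\sC\to\sO_{\sC'}$ is one. This is certainly so if $\sC=\sC'$.

Now assume that $\sO_\sC\to\sO_{\sC'}$ is a mod $p$ equivalence and that $\sC\ne\sC'$. If $P$ is maximal in $\sC'\setminus\sC$, then it is maximal in $\sC'$, so $\Lambda_P=S^0$ and $\lambda(P,1)\ne0$. Among all pairs $(P,Q)$ with $\lambda(P,Q)\ne0$, we may thus choose one with $|Q|$ maximal. We fix this group $Q$, viewed as a category with one object, and put
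\[
\sD=\Fun(Q,\sO_{\sC}),\qquad \sD'=\Fun(Q,\sO_{\sC'}).
\]
An object of $\sD'$ is a pair $x=(P,\rho)$, with $P\in\sC'$ and $\rho\colon Q\to\Aut(\Pi/P)\cong W_P$. We call $x$ \emph{faithful} if $\rho$ is injective. Maps of orbits are surjective, so $\ker\rho$ can only grow along a morphism.

The relative chain complex $C_*(\sD')/C_*(\sD)$ has as a basis the strings $x_0\to\dots\to x_m$ with $x_m\notin\sD$. Only the face $d_0$ changes the first object of a string, and it replaces that object by the target of a morphism. Call a set $\sS$ of objects \emph{convex} if $x\to y\to z$ with $x,z\in\sS$ implies $y\in\sS$. For such a set, the strings with $x_0\in\sS$ span a subquotient complex $K(\sS)$. It has a finite filtration whose quotients are the complexes $K([x])$ for the isomorphism classes $[x]\subset\sS$.

\emph{Step 1: if $\sS$ is the set of faithful objects, then $K(\sS)$ is acyclic.} For a normal subgroup $U$ of $Q$, let $K_{\ge U}$ and $K_U$ be the complexes given by the conditions $\ker\rho\ge U$ and $\ker\rho=U$. Then $K_{\ge U}$ is the relative chain complex of
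\[
\Fun(Q/U,\sO_\sC)\subset\Fun(Q/U,\sO_{\sC'}),
\]
which is acyclic by Proposition \ref{prop:lannes}. It has a filtration with quotients $K_{U'}$ for the normal subgroups $U'\ge U$. By descending induction on $U$, every $K_U$ is acyclic, and $K(\sS)=K_1$.

\emph{Step 2: for $x=(P,\rho)$ we have $H_*K([x])\cong\lambda(P,\rho Q)$.} Consider the under category $x/\sD'$, with its full subcategories $x/\sD$ and $\sA$, where $\sA$ consists of the non-invertible morphisms out of $x$. The complex
\[
L=C_*(x/\sD')\big/\big(C_*(\sA)+C_*(x/\sD)\big)
\]
has as a basis the strings $x\xrightarrow{\cong}x_0\to\dots\to x_m$ with $x_m\notin\sD$. The group $\Aut(x)=C_{W_P}(\rho Q)$ permutes this basis freely, and the complex of coinvariants is $K([x])$.

The $Q$-action on $\Pi/P$ descends to a quotient $\Pi/P'$ exactly when $\rho Q$ normalizes $P'$. Hence, sending a morphism $u$ out of $x$ to the stabilizer of $u(eP)$ defines an $\Aut(x)$-equivariant functor $x/\sD'\to(\sC'_{\ge P})^{\rho Q}$ which is an equivalence of categories. It matches $\sA$ with $(\sC'_{>P})^{\rho Q}$ and $x/\sD$ with $(\sC_{\ge P})^{\rho Q}$. So $L$ is a free resolution of the reduced chain complex of $\Lambda_P^{\rho Q}$, as required.

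\emph{Step 3: the $p$-centric terms cannot cancel.} Let $\sS_0\subset\sS$ consist of the faithful objects $(P,\rho)$ for which $\rho Q$ is $p$-centric in $W_P$. A non-invertible morphism out of such an object corresponds to a subgroup $P'>P$ normalized by $\rho Q$. By \eqref{eq:fixed}, some nontrivial element of $N_{P'}(P)/P$ centralizes $\rho Q$. Being a $p$-element, it lies in $Z(\rho Q)$, and it acts trivially on $\Pi/P'$. The target of the morphism is therefore not faithful. Consequently there is an exact sequence of complexes
\[
0\longrightarrow\bigoplus_{[x]\subset\sS_0}K([x])\longrightarrow K(\sS)\longrightarrow K(\sS\setminus\sS_0)\longrightarrow0.
\]
By Step 2, Proposition \ref{prop:noncentric}, and the maximality of $|Q|$, the complex $K([x])$ is acyclic for every $x\in\sS\setminus\sS_0$. Hence the right hand term is acyclic. The middle term is acyclic by Step 1, so the left hand term is too. Thus $\lambda(P,\rho Q)=0$ for every faithful object $(P,\rho)$, contradicting the choice of $Q$.
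\end{proof}

Write $\sS_p(J)$ for the poset of nontrivial $p$-subgroups of a group $J$. To prove Proposition \ref{prop:noncentric}, we use the theorem of Brown that this collection is \emph{ample}: if $p$ divides $|J|$, then $|\sS_p(J)|_{hJ}\to BJ$ is a mod $p$ equivalence \cite{Dwy97}; see also \cite[Section X.7]{Bro82}.

\begin{proof}[Proof of Proposition \ref{prop:noncentric}]
Write $W=W_P$, $\Lambda=\Lambda_P$, $C=C_W(Q)$, and $Z=Z(Q)$. Then $Z$ is central in $C$, and $p$ divides $|C/Z|$. For $J\le W$, let $\widetilde J$ be its preimage in $N_\Pi(P)$, and let $\Lambda(J)\subset\Lambda$ be the subcomplex of chains of subgroups of $\widetilde J$.

Let $B\le C$ be a $p$-subgroup and put $J=C_W(QB)=C_C(B)$. By \eqref{eq:convex} and \eqref{eq:fixed}, the map $r(P')=P'\cap\widetilde J$ is an endomorphism of the poset $(\sC'_{\ge P})^{QB}$ that preserves the conditions $P'>P$, $P'\in\sC$, and $P'\le\widetilde C$. Since $r(P')\le P'$, it deforms both $\Lambda^{QB}$ and $\Lambda(C)^B$ onto $\Lambda(J)$. The inclusion $\Lambda(C)^B\subset\Lambda^{QB}$ is thus a weak equivalence, and
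\begin{equation}\label{eq:lambda}
\lambda(P,QB)\cong\widetilde H_*^{\,C_C(B)}\big(\Lambda(C)^B\big).
\end{equation}
In particular, we must show that $\widetilde H_*^C(\Lambda(C))=0$.

Let $M$ be the double complex of $\Fp C$-modules whose basis in bidegree $(i,j)$ consists of the pairs $(\sigma,\tau)$, where $\sigma=(B_0<\dots<B_i)$ is a chain of $p$-subgroups of $C$ with $B_0>Z$, and $\tau$ is a $j$-cell of $\Lambda(C)^{B_i}$ other than the basepoint. We compute the hyperhomology $H_*(C;M)$ in two ways.

Filtering by $i$ gives a spectral sequence whose first page is a sum of the groups $\widetilde H_*^{C_\sigma}(\Lambda(C)^{B_i})$, where $C_\sigma$ is the stabilizer of $\sigma$. Since $B_i>Z=Q\cap C$, we have $QB_i>Q$. So the Borel homology for the normal subgroup $C_C(B_i)$ of $C_\sigma$ vanishes, by \eqref{eq:lambda} and the hypothesis. It then vanishes for $C_\sigma$ as well, and $H_*(C;M)=0$.

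Next, filter the augmentation $M\to\widetilde C_*(\Lambda(C))$ by $j$. On first pages, it is a sum of the maps
\begin{equation}\label{eq:ample}
H_*^{C_\tau}\big(|\sS_p(C_\tau/Z)|\big)\longrightarrow H_*^{C_\tau}(\ast).
\end{equation}
We claim that $p$ divides $|C_\tau/Z|$. The cell $\tau$ corresponds to a chain of $p$-subgroups of $C$. If they all lie in $Z$, then $C_\tau=C$. Otherwise, the first one not contained in $Z$ normalizes the whole chain, because the earlier terms are central and the later terms contain it. This proves the claim. By Brown's theorem and the Serre spectral sequence of the central extension $Z\to C_\tau\to C_\tau/Z$, the map \eqref{eq:ample} is an isomorphism. Hence $\widetilde H_*^C(\Lambda(C))\cong H_*(C;M)=0$.
\end{proof}

\section{Orbit spaces for the nilpotent family}\label{sec:nil}

Lemma \ref{lem:sylow} controls the fixed points of a $p$-group on an orbit space only at the prime $p$. For algebras in spaces we need their whole homotopy type, and for this the subgroups of prime power order do not suffice.

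\begin{theorem}\label{thm:nil}
Let $N$ be a normal subgroup of a finite group $\Gamma$ such that $H=\Gamma/N$ is nilpotent, and let $E$ be the universal space for the family of nilpotent subgroups of $\Gamma$. Then $E/N\to\ast$ is an $H$-equivalence.
\end{theorem}

We begin with an equivariant form of Symonds' theorem \cite{Sym98}. The argument is Grodal's proof of that theorem \cite{Gro23}, with an ambient group carried along.

\begin{lemma}\label{lem:symonds}
Let $M\lhd\Gamma$, and let $\sC$ be a nonempty set of $p$-subgroups of $M$, closed under $\Gamma$-conjugation and under passage to larger $p$-subgroups of $M$. Then $|\sC|/M\to\ast$ is a $\Gamma/M$-equivalence.
\end{lemma}

\begin{proof}
We induct on the order of $M$, and then on the size of $\sC$. If $1\in\sC$, then $|\sC|$ is a cone. If $\sC$ consists of the Sylow subgroups, then $|\sC|/M$ is a point. Otherwise, choose $P\in\sC$ of least order, and remove its $\Gamma$-conjugates to obtain $\sC_0$. Then $|\sC|/M$ is obtained from $|\sC_0|/M$ by attaching the cone on $|\sC_{>P}|/N_M(P)$, induced from $N_\Gamma(P)/N_M(P)$ to $\Gamma/M$. The map $R\mapsto N_R(P)/P$ is an $N_\Gamma(P)$-equivalence from $|\sC_{>P}|$ to $|\sS_p(N_M(P)/P)|$. By induction, both the base of the cone and $|\sC_0|/M$ are equivariantly contractible, and the result follows.
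\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nil}]
We induct on $|\Gamma|$. Passage to further orbits preserves equivariant contractibility, so we may assume that $N$ is the smallest normal subgroup with nilpotent quotient. We may also assume $N\ne1$. Let $A$ be a minimal normal subgroup of $\Gamma$, and let $\bar E$ be the universal space for the nilpotent subgroups of $\Gamma/A$.

If $A\not\le N$, then $\Gamma$ embeds in $\Gamma/A\times H$. A subgroup is then nilpotent if and only if its image in $\Gamma/A$ is, so we may take $E=\bar E$ and conclude by induction.

If $A<N$, then $\Gamma/A$ is not nilpotent. So every nilpotent subgroup $K/A$ is proper, and $(E/A)^{K/A}$ is contractible by induction. The isotropy groups of $E/A$ are nilpotent. Hence $E/A$ is a model for $\bar E$, and we again conclude by induction.

We are left with the case that $N$ is the only minimal normal subgroup. Suppose first that $H=1$. Then $E/\Gamma$ is acyclic by Lemma \ref{lem:sylow} with $k=\Z$. Its fundamental group is the quotient of $\Gamma$ by the subgroup generated by the isotropy groups \cite{Arm65}, which is trivial. So $E/\Gamma$ is contractible.

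Suppose now that $H\ne1$. The fixed points of proper subgroups of $H$ are contractible by induction, so we only need to consider $(E/N)^H$. As $\Gamma$ does not have prime power order, there is a prime $p$ dividing $|H|$ such that $N$ is not a $p$-group. Then $\Gamma$ has no nontrivial normal $p$-subgroup. Let $M\lhd\Gamma$ be the preimage of $H_p$, let $\sC$ be the poset of $p$-subgroups $P$ with $PN=M$, and let $X=|\sC|$.

A chain in $\sC$ is fixed by its smallest member, so $X/N=X/M$. This space is $H$-equivalent to a point by Lemma \ref{lem:symonds}. The isotropy groups of $X$ are proper subgroups of $\Gamma$. Hence $(X\times E)/N\to X/N$ is an $H$-equivalence, by induction and Lemma \ref{lem:transitivity}. Finally, if $K$ is a nilpotent supplement, then $K_p\in\sC$, and the relations $P\le PK_p\ge K_p$ contract $X^K$. Thus $X\times E\to E$ is a weak equivalence on the fixed points of every supplement. By Lemma \ref{lem:orbit}(i), we get $(E/N)^H\simeq((X\times E)/N)^H\simeq\ast$.
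\end{proof}

\section{Rectification in modules and in spaces}\label{sec:rect}

We are now ready to prove the main theorems. Throughout this section, $f\colon\sP\to\sP'$ is a map from an $E_\infty^\sF$-operad to an $E_\infty^{\sF'}$-operad, so that $\sF_n\subset\sF_n'$ for all $n$.

\begin{theorem}\label{thm:modules}
Let $G$ be a finite group and $k$ a commutative ring. Then $f$ induces a Quillen equivalence on algebras in $\sMod_k^G$ if and only if $\sF_n$ and $\sF_n'$ contain the same $p$-subgroups, for all $n$ and all $p\in\pi(k)$.
\end{theorem}

\begin{proof}
Suppose the condition holds, and let $S$ be a $G$-set. Let $\sG$ be the family in $G\times\Sigma_n$ consisting of the trivial group and the $p$-subgroups for $p\in\pi(k)$. Consider the square
\begin{equation}\label{eq:square}
\begin{array}{ccc}
(\sP(n)\times S^n\times E\sG)/\Sigma_n&\longrightarrow&(\sP'(n)\times S^n\times E\sG)/\Sigma_n\\
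\downarrow&&\downarrow\\
(\sP(n)\times S^n)/\Sigma_n&\longrightarrow&(\sP'(n)\times S^n)/\Sigma_n.
\end{array}
\end{equation}
The top map is a $G$-equivalence, because $\sF_n\cap\sG=\sF'_n\cap\sG$. The vertical maps are $kG$-equivalences by Lemmas \ref{lem:sylow} and \ref{lem:transitivity}. So the bottom map is a $kG$-equivalence, and Proposition \ref{prop:free} applies.

Conversely, suppose $f$ induces a Quillen equivalence. Taking $S=\ast$ in Proposition \ref{prop:free}, we see that $\sP(n)/\Sigma_n\to\sP'(n)/\Sigma_n$ is a $kG$-equivalence. Let $P\in\sF'_n$ be a $p$-group with $p\in\pi(k)$, and let $H$ be its image in $G$. By Lemma \ref{lem:brauer}, the map on $H$-fixed points is a mod $p$ equivalence. Theorem \ref{thm:rigid}, with $\Pi=H\times\Sigma_n$ and $N=\Sigma_n$, gives $P\in\sF_n$.
\end{proof}

\begin{remark}
The proof shows that the free algebra on one fixed generator already decides whether $f$ induces a Quillen equivalence.
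\end{remark}

\begin{theorem}\label{thm:spaces}
Suppose that $G$ is a $p$-group, or that $G$ is nilpotent and $\sF'$ is complete. Then $f$ induces a Quillen equivalence on algebras in $\sSet^G$ if and only if $\sF_n$ and $\sF'_n$ contain the same nilpotent subgroups for all $n$. The ``if'' direction holds for every nilpotent $G$, with no assumption on $\sF'$.
\end{theorem}

We first isolate the data that algebras in spaces detect directly. Primes on symbols refer to $\sF'$.

\begin{lemma}\label{lem:detect}
Suppose $f$ induces a Quillen equivalence on algebras in $\sSet^G$.
\begin{itemize}
\item[(i)] For any $G$, the sequences $\sF$ and $\sF'$ contain the same graph subgroups and the same subgroups of prime power order.
\item[(ii)] If $G$ is nilpotent, then $\sH_q=\sH'_q$ for every prime $q$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $K\le H\le G$, and put $T=H/K\subset S=G/K$ and $n=|T|$. The fiber of $\sP(n)\times_{\Sigma_n}S^n\to S^n/\Sigma_n$ over the $H$-fixed point $T$ is $\sP(T)$. So $\sP(T)^H\simeq\sP'(T)^H$ by Proposition \ref{prop:free}. Hence $K\preceq H$ if and only if $K\preceq'H$, which proves the claim about graph subgroups. The rest of (i) follows from Proposition \ref{prop:free} and Theorem \ref{thm:modules} with $k=\Z$.

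For (ii), suppose $H\in\sH'_q\setminus\sH_q$. Put $\Pi=H\times\Sigma_q$ and $N=\Sigma_q$, and let $\sC$ and $\sC'$ be the sets of nilpotent supplements lying in $\sF_q$ and $\sF_q'$. By Theorem \ref{thm:nil} and Lemmas \ref{lem:orbit} and \ref{lem:transitivity}, the weak equivalence $(\sP(q)/\Sigma_q)^H\to(\sP'(q)/\Sigma_q)^H$ is modeled by $\sO_\sC\to\sO_{\sC'}$. By Proposition \ref{prop:lannes}, the functor
\[
\Fun(C_q,\sO_\sC)\longrightarrow\Fun(C_q,\sO_{\sC'})
\]
is a bijection on components. Let $x$ and $y$ be the orbit $\Pi/(H\times1)$, with $C_q\le\Sigma_q$ acting by translations and trivially, respectively. Both map to $\Pi/(H\times C_q)$ with the trivial action, so they lie in the same component of the target.

A nilpotent subgroup of $\Sigma_q$ of order divisible by $q$ is conjugate to $C_q$. So a nilpotent supplement $\Gamma$ with $q$ dividing $|\Gamma\cap N|$ is conjugate to $H\times C_q$, and does not lie in $\sC$. It follows that the fibers of all maps in $\sO_\sC$ have cardinality prime to $q$. The group $C_q$ acts on an object of $\Fun(C_q,\sO_\sC)$ either freely or trivially, and we conclude that there are no morphisms in either direction between objects of the two kinds. Thus $x$ and $y$ lie in different components of the source, a contradiction.
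\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spaces}]
Suppose $G$ is nilpotent and the nilpotent subgroups agree. In the square \eqref{eq:square}, take $\sG$ to be the family of nilpotent subgroups. The top map is again a $G$-equivalence, and so are the vertical maps, by Theorem \ref{thm:nil} and Lemma \ref{lem:transitivity}. Now apply Proposition \ref{prop:free}.

Conversely, suppose $f$ induces a Quillen equivalence. If $G$ is a $p$-group, then Lemmas \ref{lem:detect} and \ref{lem:nil-system}(ii) show that $\preceq$ and $\preceq'$ agree on nilpotent groups. If $G$ is nilpotent and $\sF'$ is complete, then $\sF$ is complete by Lemma \ref{lem:detect}(i). The same conclusion then follows from Lemmas \ref{lem:detect}(ii) and \ref{lem:nil-system}(i).
\end{proof}

\section{Rectification classes and strictification}\label{sec:classes}

In this section we apply the rectification theorems. Fix $\sSet^G$ or $\sMod_k^G$. The maps that induce Quillen equivalences generate an equivalence relation on the $E_\infty^\sF$-operads, as $\sF$ varies, and we call its classes \emph{rectification classes}. The product of two such operads realizes the intersection of their sequences. So, under the hypotheses of Theorem \ref{thm:modules} or \ref{thm:spaces}, two operads lie in the same class if and only if their families contain the same subgroups of the relevant kind. In that case, both projections from their product induce Quillen equivalences.

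Let $\Fam(G)$ be the set of families of subgroups of $G$. Let $\Tr_p(G)$ be the set of relations $\preceq$ that satisfy Definition \ref{def:transfer} but are defined only on $p$-groups over $G$.

\begin{corollary}\label{cor:classes}\leavevmode
\begin{itemize}
\item[(i)] The rectification classes for $\sMod_k^G$ are in bijection with $\prod_{p\in\pi(k)}\Tr_p(G)$. Those containing a complete operad correspond to a choice of a family of $p$-subgroups of $G$ for each $p\in\pi(k)$.
\item[(ii)] If $G$ is a $p$-group, the rectification classes for $\sSet^G$ are in bijection with $\Tr_p(G)\times\prod_{q\ne p}\Fam(G)$.
\item[(iii)] If $G$ is nilpotent, the rectification classes of complete operads for $\sSet^G$ are in bijection with $\prod_q\Fam(G)$.
\end{itemize}
\end{corollary}

\begin{proof}
The invariants are the restrictions of $\preceq$ to $p$-groups and the families $\sH_q$; in (i) we keep only the $p$-subgroups in $\sH_p$. They are complete invariants by Section \ref{sec:rect} and Lemma \ref{lem:nil-system}. It remains to see that all values occur.

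Suppose a relation satisfies (T1) and (T2) on the class of nilpotent groups, or on the class of groups of prime power order. Extend it by putting $L\preceq\Gamma$ if $R\cap L\preceq R$ for all subgroups $R\le\Gamma$ in the class. Condition (T1) and the first half of (T2) are immediate. The second half holds because a subgroup in the class is, under any surjection, the image of a subgroup in the class: take a minimal subgroup mapping onto it, and use the Frattini argument. This realizes every element of $\prod_p\Tr_p(G)$.

Given families $\sH_q$, define $\preceq$ on nilpotent groups by the condition in Lemma \ref{lem:nil-system}(i), namely that $\phi(L)\in\sH_q$ whenever $L$ fails to contain the Sylow $q$-subgroup of $\ker\phi$. This satisfies (T1) and (T2). Its extension is complete, and has the prescribed families on nilpotent subgroups of $G$. This finishes (i) and (iii). For (ii), let $\sH_p$ consist of all subgroups, and impose the further condition that $L_p\preceq\Gamma_p$ in the given element of $\Tr_p(G)$.
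\end{proof}

Taking $\sP'=\Com$ in Theorems \ref{thm:modules} and \ref{thm:spaces}, and applying Lemma \ref{lem:nil-system}(i), we find exactly when algebras can be made strictly commutative.

\begin{corollary}\label{cor:strict}
Let $\sP$ be an $E_\infty^\sF$-operad.
\begin{itemize}
\item[(i)] The map $\sP\to\Com$ induces a Quillen equivalence on algebras in $\sMod_k^G$ if and only if, for each $p\in\pi(k)$ and a Sylow $p$-subgroup $S\le G$, every finite $S$-set is admissible and $S\times C_p\in\sF_p$.
\item[(ii)] If $G$ is nilpotent, it induces a Quillen equivalence on algebras in $\sSet^G$ if and only if $\sP$ is complete and $G\times C_p\in\sF_p$ for every prime $p$.
\end{itemize}
\end{corollary}

Over a field of characteristic zero there is a single rectification class. In positive characteristic, only finitely many classes contain a complete operad, but the total number depends sharply on $G$.

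\begin{theorem}\label{thm:count}
Let $k$ be a field of characteristic $p$. If $p\nmid|G|$, there are exactly two rectification classes for $\sMod^G_k$. If $p$ divides $|G|$, there are $2^{\aleph_0}$, even among operads that encode no norms between distinct subgroups of $G$.
\end{theorem}

\begin{proof}
If $p\nmid|G|$, every $p$-group maps trivially to $G$. By Lemma \ref{lem:nil-system}(i), the class of an operad depends only on whether $1\in\sH_p$. The two cases are represented by an $N_\infty$-operad and by $\Com$.

Now let $C\le G$ have order $p$. We construct $p$-groups $\Gamma_1,\Gamma_2,\dots$, each mapping onto $C$, with no morphisms between $\Gamma_i$ and $\Gamma_j$ for $i\ne j$. Suppose the $\Gamma_j$ with $j<i$ have been chosen, and let $e\ge p$ be a power of $p$ that is at least as large as their orders. Put $R=\Z_p[t]/(t^e-p)$, and let $\Delta=R\rtimes\Z_p$, where the generator $z$ of $\Z_p$ acts by multiplication by $1+t$. This is a torsion-free pro-$p$ group, and reduction modulo $t$ gives a surjection $\phi\colon\Delta\to R/t\cong C$. The compact set $\{g^e\mid\phi(g)\ne1\}$ does not contain the identity, so it is disjoint from some open normal subgroup $U\le\ker\phi$. Put $\Gamma_i=\Delta/U$.

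Every element of $\Gamma_i$ outside $\ker\phi$ has order greater than $e$. In particular, there is no morphism $\Gamma_j\to\Gamma_i$ for $j<i$. Next, let $y\in\Delta$ be the element $1\in R$. Its $p$th power is $t^e\in R$, an $e$-fold iterated commutator of $y$ with $z$. The nilpotency class of $\Gamma_j$ is at most $e$, so a morphism $\Gamma_i\to\Gamma_j$ would send $y$ to an element of order $p$ outside $\ker\phi$. By construction, $\Gamma_j$ has no such element.

For a subset $\sA\subset\{\Gamma_1,\Gamma_2,\dots\}$, consider the system $\preceq_\sA$ of Example \ref{ex:fractional}. We have $1\preceq_\sA\Gamma_i$ if and only if $\Gamma_i\in\sA$. By Theorems \ref{thm:exist} and \ref{thm:modules}, these systems give $2^{\aleph_0}$ different classes. No nontrivial subgroup of $G$ has a morphism to any $\Gamma_i$, so they encode no norms. Finally, there are at most $2^{\aleph_0}$ sequences $\sF$.
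\end{proof}

For the trivial group, Corollary \ref{cor:classes}(iii) says that the classes in spaces are indexed by the sets of primes $\pi=\{p\mid C_p\in\sF_p\}$. We can identify the grouplike algebras. The cases where $\pi$ is empty or contains every prime are the classical descriptions of infinite loop spaces and of simplicial abelian groups.

\begin{corollary}
Let $G=1$, and let $\sP$ be an $E_\infty^\sF$-operad with set of primes $\pi$. The $\infty$-category of grouplike $\sP$-algebras in spaces is equivalent to that of connective modules over the ring spectrum $H\Z\times_{H\Z[\pi^{-1}]}\bS[\pi^{-1}]$.
\end{corollary}

\begin{proof}
The forgetful functor is conservative and preserves sifted colimits, so algebras are product-preserving presheaves on the free algebras $\bP(S)$ with $S$ finite \cite[Corollary 4.7.3.18]{Lur17}. We have $\bP(\emptyset)\simeq\ast$. Inserting a nullary operation gives a map $\sP(m+n)\to\sP(m)\times\sP(n)$, which is a $(\Sigma_m\times\Sigma_n)$-equivalence because admissibility is tested on orbits. So $\bP(S\sqcup S')\simeq\bP(S)\times\bP(S')$, and the category of algebras is semiadditive. Its grouplike objects form an additive $\infty$-category \cite{GGN15} with a compact projective generator, the group completion of $\bP(\ast)$. They are therefore the connective modules over a connective ring spectrum $R$, where $\Omega^\infty R$ is this group completion \cite[Section C.1.5]{Lur18}.

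The unit of $R$ is obtained by group completion from $\coprod B\Sigma_n\to\coprod\sP(n)/\Sigma_n$. The orders of the isotropy groups of $\sP(n)$ involve only primes in $\pi$, so this map is a $\Z[\pi^{-1}]$-homology equivalence. For $p\in\pi$, each $\sP(n)/\Sigma_n$ is mod $p$ acyclic by Lemmas \ref{lem:nil-system}(i) and \ref{lem:sylow}. By the group completion theorem, $\pi_0R=\Z$, the map $\bS[\pi^{-1}]\to R[\pi^{-1}]$ is an equivalence, and the higher homotopy groups of $R$ are $\Z[\pi^{-1}]$-modules. Hence $R$ is the stated pullback.
\end{proof}

\begin{remark}
We do not know whether Theorem \ref{thm:spaces} holds for all nilpotent $G$ without completeness. Orbit spaces are less rigid when two primes divide $|H|$. For example, let $\Pi=C_6\times C_6$ act on the join $E=EC_2\ast EC_3$ through the second factor $N$. Then $E/N=BC_2\ast BC_3$ is $H$-equivalent to a point, although the family of $E$ omits the diagonal subgroup. We also stress that rectification classes are defined by maps of operads. We have not classified the categories of algebras up to abstract equivalence.
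\end{remark}

\appendix

\section{}\label{appendix}

In this appendix, we prove the result about functor categories used in Sections \ref{sec:rigid} and \ref{sec:rect}. It is a form of the principle that maps out of the classifying space of a $p$-group commute with finite homotopy colimits at the prime $p$; compare \cite{Lan92, Mor96}. Recall that an \emph{EI-category} is one in which every endomorphism is invertible. Orbit categories of finite groups are finite EI-categories.

\begin{proposition}\label{prop:lannes}
Let $f\colon\sE\to\sE'$ be a mod $p$ equivalence of finite EI-categories. Then $\Fun(Q,\sE)\to\Fun(Q,\sE')$ is a mod $p$ equivalence for every finite $p$-group $Q$.
\end{proposition}

\begin{proof}
We first treat $V=C_p$. Lannes' functor $T$ is left adjoint to $H^*BV\otimes-$ on unstable modules over the mod $p$ Steenrod algebra. Evaluation induces a natural map
\begin{equation}\label{eq:T}
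TH^*B\sE\longrightarrow H^*B\Fun(V,\sE).
\end{equation}
By \cite[Sections 2 and 3.4]{Lan92}, the functor $T$ is exact and commutes with suspension, and \eqref{eq:T} is an isomorphism when $\sE$ is a finite group, hence when it is a finite groupoid. It suffices to show that \eqref{eq:T} is an isomorphism for every finite EI-category.

We use S\l omi\'nska's subdivision \cite{Slo91}. Let $D$ be the poset of isomorphism classes of $\sE$, and let $\sA$ be $\sE$ or $\Fun(V,\sE)$. The evident functor $\sA\to D$ reflects isomorphisms. For a nonempty chain $\sigma\subset D$, let $\sA_\sigma$ be the finite groupoid of sections over $\sigma$. This is a functor on the poset of chains under reverse inclusion. The objects of its Grothendieck construction are the strings $a_0\to\dots\to a_m$ of non-invertible morphisms, and taking $a_0$ defines a functor to $\sA$. The comma category under an object $a$ is contractible. Indeed, placing $a$ at the front of a string, in place of $a_0$ if $a\to a_0$ is invertible, defines an endofunctor with natural transformations to the identity and to a constant functor. By Quillen's Theorem A and Thomason's theorem,
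\[
\hocolim_\sigma B\sA_\sigma\simeq B\sA.
\]
We have $\Fun(V,\sE)_\sigma=\Fun(V,\sE_\sigma)$, compatibly with evaluation. The skeletal filtration of the homotopy colimit is finite, and its quotients are finite wedges of suspensions of the spaces $(B\sA_\sigma)_+$. So \eqref{eq:T} is an isomorphism by the five lemma.

For general $Q$, we prove a stronger statement. Let $\widetilde Q$ be the contractible groupoid with object set $Q$. If $Q$ acts on $\sE$, put $\sE^{hQ}=\Fun(\widetilde Q,\sE)^Q$, which is again a finite EI-category. We claim that $f^{hQ}$ is a mod $p$ equivalence whenever $f$ is a $Q$-equivariant mod $p$ equivalence. For trivial actions this is the proposition.

Suppose $Q=V$. The nerve of the finite EI-category $\sE_{hV}=(\widetilde V\times\sE)/V$ is the Borel construction, so $f_{hV}$ is a mod $p$ equivalence. By the first part of the proof, so is $\Fun(V,f_{hV})$. The functors $V\to\sE_{hV}$ that lie over the identity of $V$ form a union of components. Since $V$ is abelian, a natural transformation $s\to s'$ between them is uniquely a composite of some $s(v)$ and a transformation lying over the identity element. So this union of components is isomorphic to $V\times\sE^{hV}$, and the claim follows from the K\"unneth theorem.

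In general, choose a central subgroup $V\le Q$ of order $p$. The category $\sD=\Fun(\widetilde Q,\sE)^V$ is equivalent to $\sE^{hV}$ and carries an action of $Q/V$, and
\[
\sD^{h(Q/V)}=\Fun\big(\widetilde{Q/V}\times\widetilde Q,\sE\big)^Q\simeq\sE^{hQ}.
\]
These equivalences are natural in $\sE$, so the claim follows by induction on $|Q|$.
\end{proof}

\begin{thebibliography}{HHR16}

\bibitem[Arm65]{Arm65} M.~A. Armstrong. On the fundamental group of an orbit space. \emph{Proc. Cambridge Philos. Soc.}, 61:639--646, 1965.

\bibitem[BBR21]{BBR21} S.~Balchin, D.~Barnes, and C.~Roitzheim. $N_\infty$-operads and associahedra. \emph{Pacific J. Math.}, 315:285--304, 2021.

\bibitem[Bar23a]{Bar23a} M.~Barrero. Global $N_\infty$-operads. \emph{Bull. Lond. Math. Soc.}, 55:1275--1301, 2023.

\bibitem[Bar23b]{Bar23b} M.~Barrero. Operads in unstable global homotopy theory. \emph{Algebr. Geom. Topol.}, 23, 2023.

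\bibitem[BH15]{BH15} A.~J. Blumberg and M.~A. Hill. Operadic multiplications in equivariant spectra, norms, and transfers. \emph{Adv. Math.}, 285:658--708, 2015.

\bibitem[BP21]{BP21} P.~Bonventre and L.~A. Pereira. Genuine equivariant operads. \emph{Adv. Math.}, 381, 2021.

\bibitem[Bro82]{Bro82} K.~S. Brown. \emph{Cohomology of groups}. Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem[Dwy97]{Dwy97} W.~G. Dwyer. Homology decompositions for classifying spaces of finite groups. \emph{Topology}, 36:783--804, 1997.

\bibitem[GGN15]{GGN15} D.~Gepner, M.~Groth, and T.~Nikolaus. Universality of multiplicative infinite loop space machines. \emph{Algebr. Geom. Topol.}, 15:3107--3153, 2015.

\bibitem[Gro02]{Gro02} J.~Grodal. Higher limits via subgroup complexes. \emph{Ann. of Math.}, 155:405--457, 2002.

\bibitem[Gro23]{Gro23} J.~Grodal. Endotrivial modules for finite groups via homotopy theory. \emph{J. Amer. Math. Soc.}, 36:177--250, 2023.

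\bibitem[GW18]{GW18} J.~J. Guti\'errez and D.~White. Encoding equivariant commutativity via operads. \emph{Algebr. Geom. Topol.}, 18:2919--2962, 2018.

\bibitem[HHR16]{HHR16} M.~A. Hill, M.~J. Hopkins, and D.~C. Ravenel. On the nonexistence of elements of Kervaire invariant one. \emph{Ann. of Math.}, 184:1--262, 2016.

\bibitem[Lan92]{Lan92} J.~Lannes. Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe ab\'elien \'el\'ementaire. \emph{Publ. Math. IH\'ES}, 75:135--244, 1992.

\bibitem[LLP25]{LLP25} T.~Lenz, S.~Linskens, and P.~P\"utzst\"uck. Norms in equivariant homotopy theory. Preprint, arXiv:2503.02839, 2025.

\bibitem[Lur09]{Lur09} J.~Lurie. \emph{Higher topos theory}. Annals of Mathematics Studies 170, Princeton University Press, 2009.

\bibitem[Lur17]{Lur17} J.~Lurie. \emph{Higher algebra}. Book manuscript, 2017.

\bibitem[Lur18]{Lur18} J.~Lurie. \emph{Spectral algebraic geometry}. Book manuscript, 2018.

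\bibitem[Mis90]{Mis90} G.~Mislin. On group homomorphisms inducing mod-$p$ cohomology isomorphisms. \emph{Comment. Math. Helv.}, 65:454--461, 1990.

\bibitem[Mor96]{Mor96} F.~Morel. Ensembles simpliciaux profinis et interpr\'etation g\'eom\'etrique du foncteur $T$. \emph{Bull. Soc. Math. France}, 124:347--373, 1996.

\bibitem[PS18]{PS18} D.~Pavlov and J.~Scholbach. Admissibility and rectification of colored symmetric operads. \emph{J. Topol.}, 11:559--601, 2018.

\bibitem[Rez02]{Rez02} C.~Rezk. Every homotopy theory of simplicial algebras admits a proper model. \emph{Topology Appl.}, 119:65--94, 2002.

\bibitem[Rub21a]{Rub21a} J.~Rubin. Combinatorial $N_\infty$ operads. \emph{Algebr. Geom. Topol.}, 21:3513--3568, 2021.

\bibitem[Rub21b]{Rub21b} J.~Rubin. Detecting Steiner and linear isometries operads. \emph{Glasg. Math. J.}, 63:307--342, 2021.

\bibitem[S\l o91]{Slo91} J.~S\l omi\'nska. Homotopy colimits on E-I-categories. In \emph{Algebraic topology, Pozna\'n 1989}, Lecture Notes in Math. 1474, pages 273--294. Springer, 1991.

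\bibitem[Ste16]{Ste16} M.~Stephan. On equivariant homotopy theory for model categories. \emph{Homology Homotopy Appl.}, 18(2):183--208, 2016.

\bibitem[Swa60]{Swa60} R.~G. Swan. The nontriviality of the restriction map in the cohomology of groups. \emph{Proc. Amer. Math. Soc.}, 11:885--887, 1960.

\bibitem[Sym98]{Sym98} P.~Symonds. The orbit space of the $p$-subgroup complex is contractible. \emph{Comment. Math. Helv.}, 73:400--405, 1998.

\end{thebibliography}

\end{document}
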